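\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Oev}{\Omega_{\mathrm{even}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\define}{\stackrel{\mathrm{def}}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Hilbert Schemes of K3 Surfaces and the Kummer Cone}
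\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex cobordism class of the Hilbert scheme of $n$ points on a K3
surface is a unique rational combination of products of generalized Kummer
varieties. Oberdieck, Song and Voisin found positive coefficients for small
$n$, and asked whether the coefficients are always positive. We prove that
there is a negative coefficient for every $n\geq 12$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Beauville \cite{Be} constructed two infinite series of compact
hyperk\"ahler manifolds: the Hilbert schemes $S^{[n]}$ of a K3 surface $S$,
and the generalized Kummer varieties $\Kum_n(A)\subset A^{[n+1]}$ of an
abelian surface $A$. Both have dimension $2n$. For each given $n$, their
Chern numbers can be found by torus localization, as shown by
Ellingsrud-G\"ottsche-Lehn \cite{EGL} for the first series and by
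Nieper-Wi{\ss}kirchen \cite{NW} for the second. Generating functions of Chern
character numbers of Hilbert schemes have been studied in \cite{Ob, WZ}.

Oberdieck, Song and Voisin \cite{OSV} proved that the two series are systems
of polynomial generators of the same subring of the rational complex
cobordism ring. In the last section of their paper they computed the change
of generators in low dimensions. They asked whether, for every $n$, the class
of $S^{[n]}$ is a combination of products of generalized Kummer varieties
with positive coefficients. If so, the positivity of a family of
characteristic numbers on such products would pass automatically to
$S^{[n]}$. This would apply to the signed Chern character numbers, which are
positive on generalized Kummer varieties by \cite{OSV}. It would also reduce
the positivity of the monomial Chern numbers of $S^{[n]}$, a case of a
question raised in \cite{NW}, to the Kummer case.

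In this paper we show that the answer to the question of Oberdieck, Song and
Voisin is negative.

\subsection{The Kummer basis}
Let $\Omega$ be the complex cobordism ring with rational coefficients. Let
$\Oev\subset\Omega$ consist of the classes on which every Chern number
involving an odd Chern class vanishes. Write $K_n=[\Kum_n(A)]$, so that
$K_0=1$. The theorem of \cite{OSV} says that
$$
\Oev=\bQ[K_1,K_2,\ldots]
$$
is a polynomial ring. Hence there are unique rational numbers $\beta_I$,
indexed by the partitions $I=(i_1,\ldots,i_r)$ of $n$, such that
$$
[S^{[n]}]=\sum_{|I|=n}\beta_I K_I,\qquad K_I\define K_{i_1}\cdots K_{i_r}.
$$
For instance,
$$
[S^{[2]}]=\frac13K_2+\frac12K_1^2,\qquad
[S^{[3]}]=\frac15K_3+\frac{14}{45}K_2K_1+\frac16K_1^3 .
$$
We call the convex cone spanned by the $K_I$ the {\em Kummer cone}.

\subsection{Failure of positivity}
Our results are collected in the following statement.

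\bigskip
\paragraph{\bf Main Theorem} (negative coefficients in the Kummer basis)

{\it
\begin{enumerate}
\item[(a)] For every $n\geq 12$, the coefficient of $K_{n-10}K_2^5$ in
$[S^{[n]}]$ is negative. So $[S^{[n]}]$ lies outside the Kummer cone.
\item[(b)] Among the coefficients $\beta_{(a,b)}$ with $a+b=n$, the
proportion of negative ones tends to $1-1/\sqrt3$ as $n\to\infty$.
\item[(c)] Let $\Sigma$ be a smooth projective surface with
$c_1(\Sigma)^2=0$ and $c_2(\Sigma)\neq0$. Then $[\Sigma^{[n]}]\in\Oev$ lies
outside the Kummer cone for all sufficiently large $n$.
\end{enumerate}}

Parts (a), (b), (c) are Theorems \ref{thm:main}, \ref{thm:two},
\ref{thm:other}, respectively. We do not treat $n\leq 11$, where
Corollary \ref{cor:recursion} leaves a finite computation. The positivity of
the monomial Chern numbers themselves is not decided here.

The proof compares three generating functions. Let $D=q\,d/dq$ and
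$u_n=K_n/(n+1)$, and define
\begin{equation}\label{eqn:series}
\sH\define\sum_{n\geq0}[S^{[n]}]q^n,\qquad
\sK\define\sum_{n\geq0}u_nq^{n+1},\qquad
\sL\define D\log\sH=\sum_{n\geq1}l_nq^n .
\end{equation}
Localization on toric surfaces expresses $\sK$ and $\log\sH$ through the first
two terms in the logarithm of a sum over Young diagrams. These two terms
are the genus zero and genus one potentials of a twisted Gromov-Witten
theory of $\bP^1$. Getzler's relation on $\Mbar_{1,4}$ then becomes
$$
D^2\sK-D\sK=2\,\sK\,D\sL-\sL\,D\sK .
$$
As a differential equation for $\sL$, this is singular at the zeros of $\sK$.
These singularities produce the changes of sign. They are mild, and in low
degrees the exponential that recovers $\sH$ from $\sL$ hides them.

\subsection{Outline of the paper}
Section \ref{sec:genera} introduces a genus which detects $\Oev$, and recalls
the universality results that we need. Section \ref{sec:local} computes this
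genus on the two series by localization. In Section \ref{sec:GW} we pass to
Gromov-Witten theory and derive the differential equation. The Main Theorem
is proved in Section \ref{sec:coeff}. The results that we quote from
Gromov-Witten theory are stated in Appendix \ref{sec:facts}.

\section{Cobordism Classes and Genera}\label{sec:genera}

We work over $\bC$. Surfaces are smooth and projective, except for $\bC^2$.
Top degree classes on a surface are identified with their integrals.

\subsection{The universal even genus}
Let $s_1,s_2,\ldots$ be variables, where $s_k$ has weight $k$.

\begin{df}
Let $\phi$ be the multiplicative class
$$
\phi(E)\define\exp\Bigl(\sum_{k\geq1}(-1)^k\frac{(2k)!}{2}\,s_k\,\ch_{2k}(E)\Bigr),
$$
and let $\Phi:\Omega\to\bQ[s_1,s_2,\ldots]$ be the genus
$\Phi(M)=\int_M\phi(T_M)$.
\end{df}

\begin{lm}\label{lm:injective}
The ring homomorphism $\Phi$ is injective on $\Oev$.
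\end{lm}
\begin{proof}
Up to nonzero factors, the coefficients of $\Phi(M)$ are the integrals of all
monomials in $\ch_2,\ch_4,\ldots$. An odd component of the Chern character
lies in the ideal generated by the odd Chern classes, so the remaining Chern
character numbers vanish on $\Oev$. A class in $\Omega$ is determined by its
Chern character numbers.
\end{proof}

\subsection{Universal series}
Let $L$ be a line bundle on a surface $X$. The bundle $L^{\boxtimes n}$
descends to the symmetric product; let $L_n$ be its pullback to $X^{[n]}$.
Put
$$
Z_{X,L}(q)\define\sum_{n\geq0}q^n\int_{X^{[n]}}\phi(T_{X^{[n]}})\,e^{c_1(L_n)} .
$$

\begin{fact}\label{fact:universal}
$ $
\begin{enumerate}
\item \textup{(\cite{EGL})} The series
$\log\sum_n[X^{[n]}]q^n\in\Omega[[q]]$ is a linear function of
$c_1(X)^2$ and $c_2(X)$, with coefficients independent of $X$.
\item \textup{(\cite[Theorem 4.2]{EGL}, \cite[Section 4]{NW})} The series
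$\log Z_{X,L}$ is a linear function of $L^2$, $L\cdot c_1(X)$, $c_1(X)^2$ and
$c_2(X)$, with coefficients independent of $(X,L)$.
\item \textup{(\cite[Section 5]{NW})} For a line bundle $L$ on an abelian
surface $A$ and $n\geq1$,
$$
L^2\int_{\Kum_{n-1}(A)}\phi(T_{\Kum_{n-1}(A)})\,e^{c_1(L_n)}
=2n^2\,[q^n]Z_{A,L}.
$$
\end{enumerate}
\end{fact}

\section{Localization on Toric Surfaces}\label{sec:local}

In this section we identify the universal series of
Fact \ref{fact:universal}(2). We use the known device of factoring a
partition function over the fixed points of a toric surface, and reading its
logarithm as an equivariant integral over the surface; see \cite{Ne} and
\cite[Section 5]{GL}.

\subsection{The partition function of $\bC^2$}
Let $T=(\bC^*)^2$ act on $\bC^2$ with tangent weights $\ep_1,\ep_2$. The fixed
points of $(\bC^2)^{[n]}$ are indexed by the Young diagrams $\lambda$ with $n$
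boxes. A box with arm-length $a$ and leg-length $l$ contributes the two
weights
$$
-l\ep_1+(a+1)\ep_2,\qquad (l+1)\ep_1-a\ep_2
$$
to the tangent space $T_\lambda$ (see e.g. \cite[Theorem 2.11]{NY}).

\begin{df}[partition function and free energy]
$$
Z(\ep_1,\ep_2;q)\define\sum_\lambda q^{|\lambda|}\frac{\phi_T(T_\lambda)}{e_T(T_\lambda)},
\qquad
\cF(\ep_1,\ep_2;q)\define\ep_1\ep_2\log Z(\ep_1,\ep_2;q).
$$
\end{df}

These are formal series in $q$ and the $s_k$. If $\mathbf{s}$ is a monomial of
weight $w$ in the $s_k$, the coefficient of $q^n\mathbf{s}$ in $Z$, and hence
in $\log Z$, is a symmetric rational function of $\ep_1,\ep_2$, homogeneous of
degree $2w-2n$. Let $h(\square)=a+l+1$ be the hook length. Then
\begin{equation}\label{eqn:hook}
Z(\sqrt{-1},-\sqrt{-1};q)=\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}
\frac{\exp\bigl(\sum_k s_kh(\square)^{2k}\bigr)}{h(\square)^2}.
\end{equation}

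\subsection{Cancellation of poles}
Let $X$ be a toric surface and $L$ an equivariant line bundle. At
$p\in X^T$, let $w_1^p,w_2^p$ be the tangent weights and $\gamma^p$ the weight
of $L$. A fixed point of $X^{[n]}$ is a collection of Young diagrams
$\lambda^p$, and the weight of $L_n$ there is $\sum_p|\lambda^p|\gamma^p$. So
the equivariant version $Z^T_{X,L}$ of $Z_{X,L}$ is a product over $X^T$, and
\begin{equation}\label{eqn:factor}
\log Z^T_{X,L}(q)=\sum_{p\in X^T}\log Z(w_1^p,w_2^p;qe^{\gamma^p}).
\end{equation}
Since $X^{[n]}$ is compact, the coefficients of the left side are power
series in $\ep_1,\ep_2$. Their constant terms give $\log Z_{X,L}$.

\begin{lm}\label{lm:regular}
Every coefficient of $\cF$ is a polynomial in $\ep_1,\ep_2$.
\end{lm}
\begin{proof}
Let $f(\ep_1,\ep_2)$ be the coefficient of $q^n\mathbf{s}$ in $\log Z$, where
$n\geq1$, and let $\bar f=f(\ep_1,-\ep_2)$. Apply \eqref{eqn:factor} to
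$\bP^1\times\bP^1$ and its anticanonical bundle. The tangent weights are
$(\pm\ep_1,\pm\ep_2)$ and $f$ has even degree, so
$$
\cosh\bigl(n(\ep_1+\ep_2)\bigr)f+\cosh\bigl(n(\ep_1-\ep_2)\bigr)\bar f
$$
is a power series. Its first two homogeneous components show that $f+\bar f$
and $(\ep_1+\ep_2)^2f+(\ep_1-\ep_2)^2\bar f$ are polynomials. Eliminating
$\bar f$, we see that $4\ep_1\ep_2f$ is a polynomial.
\end{proof}

These polynomials are symmetric and of even degree, so we may write
$$
\cF=F_0(q)+\ep_1\ep_2F_1(q)+(\ep_1+\ep_2)^2\widetilde F(q)
+(\text{terms of degree}\geq4\text{ in }\ep_1,\ep_2).
$$
Let $F_g=\sum_{n\geq1}F_{g,n}q^n$. Homogeneity gives the following
description.

\begin{cor}\label{cor:weight}
For $g=0,1$, the polynomial $F_{g,n}$ is the part of weight $n+g-1$ in the
coefficient of $q^n$ in the logarithm of \eqref{eqn:hook}.
\end{cor}

\subsection{Formula for the two series}

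\begin{pro}[genera of Hilbert schemes and Kummer varieties]\label{pro:two-series}
$$
\Phi(\sH)=\exp(24F_1),\qquad \Phi(\sK)=D^3F_0 .
$$
\end{pro}
\begin{proof}
The right side of \eqref{eqn:factor} equals
$\sum_p\cF(w_1^p,w_2^p;qe^{\gamma^p})/(w_1^pw_2^p)$. By
Lemma \ref{lm:regular}, this is the localization formula for the equivariant
integral over $X$ of $\cF$, evaluated at the Chern roots of $T_X$ and at
$qe^{c_1(L)}$. Setting $\ep_1=\ep_2=0$, we obtain
\begin{equation}\label{eqn:logZ}
\log Z_{X,L}=\frac{L^2}{2}D^2F_0+c_2(X)F_1+c_1(X)^2\widetilde F .
\end{equation}
The vectors $(L^2,L\cdot c_1,c_1^2,c_2)$ of the four toric pairs
$(\bP^2,\cO)$, $(\bP^2,\cO(\pm1))$, $(\bP^1\times\bP^1,\cO)$ are linearly
independent. By Fact \ref{fact:universal}(2), equation \eqref{eqn:logZ} holds
for every pair $(X,L)$. The pair $(S,\cO_S)$ gives the first formula.

Let $L$ be an ample line bundle on $A$. Apply Fact \ref{fact:universal}(3) to
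$L^{\otimes m}$. Both sides are polynomials in $m$, and by \eqref{eqn:logZ}
their coefficients of $m^2$ are $L^2\,\Phi(K_{n-1})$ and $L^2n^4F_{0,n}$. So
$\Phi(u_{n-1})=n^3F_{0,n}$, which is the second formula.
\end{proof}

\section{Twisted Gromov-Witten Invariants of $\bP^1$}\label{sec:GW}

Sums over Young diagrams with tautological insertions are related to the
Gromov-Witten theory of $\bP^1$ in \cite{OP, LMN}. We show that the insertion
of $\phi(T_\lambda)$ amounts to a twist in the sense of Coates-Givental
\cite{CG}. The notation is that of Appendix \ref{sec:facts}.

\subsection{The twisting class}
Let $\omega\in H^2(\bP^1)$ be the class of a point. Let
$E=\cO-\cO(-1)\in K(\bP^1)$, so that $\ch(E)=\omega$, and let
$\cV=R\pi_*f^*E$ on $\Mbar_{g,m}(\bP^1,d)$.

\begin{df}
With $B_{2k}$ the Bernoulli numbers, define
$$
\Theta\define\exp\Bigl(\sum_{k\geq1}\frac{((2k)!)^2}{B_{2k}}\,s_k\,\ch_{2k}(\cV)\Bigr).
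$$
The {\em twisted invariants} are the integrals against
$\Theta\cap[\Mbar_{g,m}(\bP^1,d)]^{\vir}$.
\end{df}

\begin{lm}\label{lm:cohft}
The twisted virtual classes define a cohomological field theory on
$H^*(\bP^1)$ with its usual Poincar\'e pairing. They satisfy the fundamental
class and divisor axioms. In degree $0$ and genus at most $1$ they agree with
the untwisted classes.
\end{lm}
\begin{proof}
We have $\ch_{2k}(E)=0$ for all $k\geq1$. So by Fact \ref{fact:CG}(1), the
class $\Theta$ pulls back to $\Theta$ under the forgetful map and the
nonseparating gluing map, and to $\Theta\times\Theta$ under a separating
gluing map. The axioms therefore follow from those for the untwisted classes.

In degree $0$ and genus $0$ we have $\cV=E$ and $\Theta=1$. In degree $0$ and
genus $1$ the moduli space is $\Mbar_{1,m}\times\bP^1$, with virtual class
$2\omega-\lambda_1$, where $\lambda_1$ is the Hodge class. Here
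$\ch(\cV)=\omega\lambda_1$, which annihilates the virtual class since
$\omega^2=\lambda_1^2=0$.
\end{proof}

\subsection{Hook lengths}
The functions $P_a(\lambda)$ are defined in \eqref{eqn:P}. The next lemma is
\cite[Theorem 13.5]{CMZ}; we include the short proof.

\begin{lm}\label{lm:hook}
For $k\geq1$ there is a constant $C_k$ such that, for all $\lambda$,
$$
(2k)!\Bigl(P_{2k}(\lambda)+\frac12\sum_{a+b=2k-2}(-1)^aP_a(\lambda)P_b(\lambda)\Bigr)
=C_k+\sum_{\square\in\lambda}h(\square)^{2k}.
$$
\end{lm}
\begin{proof}
Let $\varsigma=e^{z/2}-e^{-z/2}$ and $V(z)=\sum_{(i,j)\in\lambda}e^{z(j-i)}$.
Summing along rows gives $\mathbf{e}_\lambda(z)=\varsigma^{-1}+\varsigma V(z)$.
Therefore
$$
-\mathbf{e}_\lambda(z)\mathbf{e}_\lambda(-z)-\varsigma^{-2}
=V(z)+V(-z)+\varsigma^2V(z)V(-z).
$$
The right side is the character of $T_\lambda$ at $\ep_1=-\ep_2=z$ (see the
proof of \cite[Theorem 2.11]{NY}). So it equals
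$\sum_\square(e^{zh(\square)}+e^{-zh(\square)})$. Now compare the coefficients
of $z^{2k}$.
\end{proof}

\begin{pro}[twisted invariants without insertions]\label{pro:GW}
For $d\geq1$ and $g=0,1$,
$$
\int_{[\Mbar_{g,0}(\bP^1,d)]^\vir}\Theta=F_{g,d}.
$$
\end{pro}
\begin{proof}
Consider the twisted stationary potential
$$
\cW\define\sum_{g,m,d}\frac{q^d}{m!}\int_{[\Mbar_{g,m}(\bP^1,d)]^\vir}
\Theta\,\prod_{i=1}^m\Bigl(\sum_{a\geq0}t_a\psi_i^a\,\ev_i^*\omega\Bigr).
$$
The virtual dimension is $2g-2+2d+m$. So each monomial in $q,t,s$ occurs in at
most one genus, and $\cW$ is a formal series without constant term. Write
$\pa_a=\pa/\pa t_a$.

Differentiating with respect to $s_k$ inserts a multiple of $\ch_{2k}(\cV)$,
which we expand by Fact \ref{fact:CG}(2).
\begin{itemize}
\item The first term gives $\pa_{2k}\cW$, because $\pi^*\Theta=\Theta$ and
$\psi_{m+1}\pi^*\psi_i=\psi_{m+1}\psi_i$. The spaces $\Mbar_{0,3}(\bP^1,0)$ and
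$\Mbar_{1,1}(\bP^1,0)$ have no forgetful map, but they have virtual dimension
$1$ and do not contribute to $\pa_{2k}\cW$.
\item The second term gives zero, because $\omega^2=0$.
\item In the third term, $\omega$ multiplies the diagonal class
$1\otimes\omega+\omega\otimes1$ to give $\omega\otimes\omega$, and $\Theta$
splits as in the proof of Lemma \ref{lm:cohft}. We obtain
$\frac12\sum(-1)^a(\pa_a\pa_b\cW+\pa_a\cW\,\pa_b\cW)$.
\end{itemize}
Hence
\begin{equation}\label{eqn:flow}
\frac{\pa}{\pa s_k}e^{\cW}
=(2k)!\Bigl(\pa_{2k}+\frac12\sum_{a+b=2k-2}(-1)^a\pa_a\pa_b\Bigr)e^{\cW}.
\end{equation}
These equations determine $e^\cW$ from its value at $s=0$, which is given by
Fact \ref{fact:OP}. Each summand there is an eigenfunction of the operators
on the right side of \eqref{eqn:flow}, with the eigenvalues computed in
Lemma \ref{lm:hook}. Consequently
$$
e^{\cW}\big|_{t=0}=\exp\Bigl(\sum_kC_ks_k\Bigr)\,Z(\sqrt{-1},-\sqrt{-1};q).
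$$
The genus $g$ part of $[q^d]\cW|_{t=0}$ is its part of weight $d+g-1$. The
proposition now follows from Corollary \ref{cor:weight}.
\end{proof}

\begin{ex}
The space $\Mbar_{1,0}(\bP^1,1)$ is $\Mbar_{1,1}\times\bP^1$, and
$\ch_2(\cV)=\omega\lambda_1$ on it. So $F_{1,1}=24s_1\int\omega\lambda_1=s_1$.
This agrees with $\Phi(S)=s_1c_2(S)=24s_1$.
\end{ex}

\subsection{The genus one relation}

\begin{pro}[differential equation]\label{pro:ode}
In $\Oev[[q]]$ we have
\begin{equation}\label{eqn:ode}
D^2\sK-D\sK=2\,\sK\,D\sL-\sL\,D\sK .
\end{equation}
\end{pro}
\begin{proof}
Write a point of $H^*(\bP^1)$ as $x\cdot1+y\,\omega$. By
Lemma \ref{lm:cohft} and Proposition \ref{pro:GW}, the potentials of the
twisted theory are
$$
\Gamma_0=\frac12x^2y+F_0(qe^y),\qquad \Gamma_1=-\frac{y}{24}+F_1(qe^y),
$$
up to terms of degree at most two in $\Gamma_0$ and a constant in $\Gamma_1$.
Such terms do not enter Fact \ref{fact:Getzler}. Let a prime denote $\pa_y$,
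and let $Q=\Gamma_0'''$. Raising an index exchanges $x$ and $y$, so the
nonzero structure constants that can occur in \eqref{eqn:Getzler} are
$$
c^x_{xx}=c^y_{xy}=c^y_{yx}=1,\qquad
c^x_{yy}=Q,\qquad c^x_{yyy}=Q',\qquad c^x_{yyyy}=Q''.
$$
Since $\pa_x\Gamma_1=0$, the seven terms of \eqref{eqn:Getzler} are, in order,
$$
0,\quad -4Q\Gamma_1'',\quad 0,\quad 2Q'\Gamma_1',\quad 0,\quad \frac{Q''}{12},\quad 0 .
$$
Thus $Q''=48Q\Gamma_1''-24Q'\Gamma_1'$. On functions of $qe^y$ the derivative
$\pa_y$ acts as $D$. At $y=0$, Proposition \ref{pro:two-series} gives
$Q=\Phi(\sK)$ and $24\Gamma_1'=\Phi(\sL)-1$. So \eqref{eqn:ode} holds after
applying $\Phi$, and we conclude by Lemma \ref{lm:injective}.
\end{proof}

\begin{ex}
Let $\sigma(n)$ be the sum of the divisors of $n$. The Euler characteristic
sends $\sK$ to $\sum n^2\sigma(n)q^n$, and $1-\sL$ to the Eisenstein series
$E_2=1-24\sum\sigma(n)q^n$. Equation \eqref{eqn:ode} becomes the derivative
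of the Chazy equation $D^3E_2=E_2D^2E_2-\frac32(DE_2)^2$.
\end{ex}

\section{The Coefficients in the Kummer Basis}\label{sec:coeff}

In this section we solve \eqref{eqn:ode} and prove the Main Theorem. Since
$u_n$ is a positive multiple of $K_n$, signs can be read off in the basis of
monomials in the $u_n$.

\subsection{The recursion}
Taking the coefficient of $q^{n+1}$ in \eqref{eqn:ode}, we have:

\begin{cor}[change of generators]\label{cor:recursion}
We have $\sH=\exp\bigl(\sum_{n\geq1}l_nq^n/n\bigr)$, where
\begin{equation}\label{eqn:rec}
(2n-1)\,l_n=n(n+1)\,u_n-\sum_{a=1}^{n-1}(2n-3a-1)\,u_a\,l_{n-a}.
\end{equation}
\end{cor}

\begin{ex}
We find $l_1=2u_1$, $l_2=2u_2$ and $l_3=\frac{12}5u_3-\frac25u_1u_2$. This
recovers the expansions of $[S^{[2]}]$ and $[S^{[3]}]$ in the introduction.
The Euler characteristics of $K_1,K_2,K_3$ are $24,108,448$, and we get the
correct values $324$ and $3200$ for $S^{[2]}$ and $S^{[3]}$.
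\end{ex}

\subsection{Powers of the Kummer fourfold}
Let $\alpha_r$ and $\eta_r$ be the coefficients of $u_2^r$ in $l_{2r}$ and in
$[S^{[2r]}]$, respectively. By \eqref{eqn:rec} and $D\sH=\sL\sH$,
\begin{equation}\label{eqn:alpha}
\alpha_1=2,\quad \alpha_r=-\frac{4r-7}{4r-1}\,\alpha_{r-1}\quad(r\geq2),
\qquad
\eta_0=1,\quad 2r\,\eta_r=\sum_{i=1}^r\alpha_i\eta_{r-i}.
\end{equation}
The first values are:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
r&1&2&3&4&5\\ \hline
\alpha_r&2&-\frac27&\frac{10}{77}&-\frac6{77}&\frac{78}{1463}\\
\eta_r&1&\frac37&\frac9{77}&\frac1{49}&\frac{197}{51205}
\end{array}
$$

\begin{pro}[twelve points]\label{pro:twelve}
The coefficient of $K_2^6$ in $[S^{[12]}]$ is
$$
-\frac{55399}{3^7\cdot5\cdot7^3\cdot11^2\cdot19\cdot23}.
$$
\end{pro}
\begin{proof}
The coefficient is $\eta_6/3^6$. We have $\alpha_6=-1326/33649$, so
\begin{eqnarray*}
12\,\eta_6&=&\frac{394}{51205}-\frac2{343}+\frac{90}{5929}-\frac{18}{539}
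+\frac{78}{1463}-\frac{1326}{33649}\\
&=&-\frac{221596}{5\cdot7^3\cdot11^2\cdot19\cdot23}.
\end{eqnarray*}
\end{proof}

\subsection{One additional factor}
Let $b\geq3$, and write $(-1)^rG_r$ for the coefficient of $u_bu_2^r$ in
$l_{b+2r}$. Only the terms $a=2$ and $a=b$ of the sum in \eqref{eqn:rec}
contribute to it. Since $\alpha_r=(-1)^{r-1}|\alpha_r|$, we get
$G_0=b(b+1)/(2b-1)$ and, for $r\geq1$,
\begin{equation}\label{eqn:G}
(2b+4r-1)\,G_r=(2b+4r-7)\,G_{r-1}-(b+1-4r)\,|\alpha_r| .
\end{equation}
Exponentiating, the coefficient of $u_bu_2^5$ in $[S^{[b+10]}]$ is
$$
\sum_{r=0}^5(-1)^r\eta_{5-r}\frac{G_r}{b+2r}=U+W,
$$
where
$$
U=\frac{197}{51205}\cdot\frac{G_0}{b}-\frac1{49}\cdot\frac{G_1}{b+2},\qquad
W=\frac{9\,G_2}{77(b+4)}-\frac{3\,G_3}{7(b+6)}+\frac{G_4}{b+8}-\frac{G_5}{b+10}.
$$

\begin{lm}\label{lm:U}
$U<0$ for all $b\geq3$.
\end{lm}
\begin{proof}
By \eqref{eqn:G},
$$
G_1=\frac{2b^3-5b^2+11b-6}{(2b-1)(2b+3)},\qquad
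\frac{G_1}{b+2}-\frac{G_0}{5b}=\frac{2(b-3)(4b^2-5b+6)}{5(b+2)(2b-1)(2b+3)}\geq0 .
$$
It remains to note that $G_0>0$ and $\frac{197}{51205}<\frac1{245}$.
\end{proof}

\begin{lm}\label{lm:W}
$W<0$ for all integers $b\geq3$.
\end{lm}
\begin{proof}
Use \eqref{eqn:G} with $r=5,4,3$ to express $G_5$, $G_4$ and $G_2$ in terms of
$G_3$. With
$$
R=\frac{10b+86}{(b+8)(2b+15)},\qquad N=(b+10)(2b+19),
$$
the result is
\begin{equation}\label{eqn:W}
(b+6)\,W=-\Bigl(\frac37-X_1-X_2\Bigr)G_3+Y_1+Y_2,
\end{equation}
where
\begin{align*}
X_1&=\frac{9(2b+11)(b+6)}{77(2b+5)(b+4)},&
X_2&=\frac{(2b+9)(b+6)R}{N},\\
Y_1&=\frac{90(b-11)(b+6)}{77^2(2b+5)(b+4)},&
Y_2&=\frac{6(b+6)}{77N}\Bigl(\frac{13}{19}(b-19)-(b-15)R\Bigr).
\end{align*}
We record three estimates, valid for $b\geq3$.
\begin{enumerate}
\item[(i)] $X_1$ decreases with $b$. It equals $\frac15$ at $b=5$, and
$\frac{405}{2552}<\frac4{25}$ at $b=12$.
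\item[(ii)] Since $10b+86<5(2b+19)$,
$$
X_2<\frac{5(2b+9)(b+6)}{(b+8)(b+10)(2b+15)}<\frac8{35}=\frac37-\frac15 .
$$
The second inequality is equivalent to $16b^3+58b^2-235b+150>0$.
\item[(iii)] We have $0<R<\frac{13}{19}$. So $Y_2<0$ for $b\leq15$. For all
$b$ we have $Y_1<\frac{45}{5929}$ and $Y_2<\frac{39}{1463}$, whence
$Y_1+Y_2<\frac1{25}$.
\end{enumerate}

Suppose first that $b\geq12$. Then $G_0>b/2$. The inequalities
\begin{gather*}
(2b-3)\frac b2-2(b-3)-(2b+3)\frac b3=\frac{(b-12)(2b-3)}6\geq0,\\
\frac{2b+1}3-\frac27>\frac{2b+7}4,\qquad
\frac{2b+5}4-\frac{10}{77}>\frac{2b+11}6,
\end{gather*}
together with \eqref{eqn:G}, give in turn $G_1>b/3$, $G_2>b/4$ and
$G_3>b/6\geq2$. By (i) and (ii), $\frac37-X_1-X_2>\frac1{25}$. So
\eqref{eqn:W} is negative by (iii).

Now let $3\leq b\leq11$. We first check that $G_3>0$. The proof of
Lemma \ref{lm:U} gives $G_1\geq(b+2)G_0/(5b)>(b+2)/10$. Hence
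$$
(2b+7)G_2>\frac{(2b+1)(b+2)}{10}-\frac87>0,
$$
and $(2b+11)G_3\geq(2b+5)G_2>0$. Also $Y_1\leq0$ and $Y_2<0$ in this range. So
$W<0$ as soon as $X_1+X_2<\frac37$. This inequality holds for $b\geq5$ by (i)
and (ii). It holds for $b=4$ as well, where $X_1=\frac{855}{4004}$ and
$X_2=\frac{85}{414}$.

Finally, for $b=3$ we have
$$
G_3=\frac{33756}{85085}<1,\qquad
X_1+X_2-\frac37=\frac{1377}{5929}+\frac{1044}{5005}-\frac37<\frac1{80},
$$
and $Y_1=-\frac{6480}{456533}<-\frac1{80}$. So \eqref{eqn:W} is negative in
this case too.
\end{proof}

Combining Proposition \ref{pro:twelve} with Lemmas \ref{lm:U} and \ref{lm:W},
we obtain:

\begin{thm}[negative answer to the question of Oberdieck-Song-Voisin]\label{thm:main}
For every $n\geq12$, the coefficient of $K_{n-10}K_2^5$ in $[S^{[n]}]$ is
negative.
\end{thm}

\subsection{Products of two factors}

\begin{thm}[coefficients with two factors]\label{thm:two}
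Let $a,b\geq1$ and $n=a+b$, and put $\ell_a=(a+1)/(2a-1)$. Then
\begin{equation}\label{eqn:two}
(1+\delta_{ab})(a+1)(b+1)\,\beta_{(a,b)}
=\ell_a\ell_b-\frac{(2a-b-1)\,a\ell_a+(2b-a-1)\,b\ell_b}{n(2n-1)} .
\end{equation}
The proportion of negative numbers among the $\beta_{(a,b)}$ with $a+b=n$
tends to $1-1/\sqrt3$ as $n\to\infty$.
\end{thm}
\begin{proof}
By \eqref{eqn:rec}, the linear part of $l_a$ is $a\ell_au_a$. Substituting this
back into \eqref{eqn:rec} gives the quadratic part of $l_n$, and
exponentiating gives \eqref{eqn:two}.

Let $n\to\infty$ with $a/n\to\xi$. The right side of \eqref{eqn:two} tends to
$\frac14\bigl(6\xi(1-\xi)-1\bigr)$, uniformly for $\xi$ in compact subsets of
$(0,1)$. This limit is negative for $|\xi-\frac12|>\frac1{2\sqrt3}$ and
positive for $|\xi-\frac12|<\frac1{2\sqrt3}$.
\end{proof}

\subsection{Other surfaces}
The failure of positivity does not depend on the value $c_2(S)=24$.

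\begin{thm}[surfaces with $c_1^2=0$]\label{thm:other}
Let $\Sigma$ be a surface with $c_1(\Sigma)^2=0$ and $c_2(\Sigma)\neq0$. Then
$[\Sigma^{[n]}]\in\Oev$ for all $n$. There is an $r\geq0$ such that the
coefficient of $K_{n-2r}K_2^r$ in $[\Sigma^{[n]}]$ is negative for all
sufficiently large $n$.
\end{thm}
\begin{proof}
Let $\theta=c_2(\Sigma)/24$. By Fact \ref{fact:universal}(1),
$\sum_n[\Sigma^{[n]}]q^n=\sH^\theta$, which lies in $\Oev[[q]]$. Put
$$
\alpha(v)=\sum_{r\geq1}\alpha_rv^r,\qquad
\Lambda(v)=\sum_{r\geq1}\frac{\alpha_r}{2r}v^r .
$$
For $b\geq3$, the coefficient of $u_bu_2^r$ in $[\Sigma^{[b+2r]}]$ is
$$
[v^r]\;\theta\,e^{\theta\Lambda(v)}\sum_{j\geq0}\frac{G_j}{b+2j}(-v)^j .
$$
For each fixed $j$, equation \eqref{eqn:G} shows that $G_j/b\to\frac12$ as
$b\to\infty$. So this coefficient tends to the coefficient of $v^r$ in
$$
\Psi(v)\define\frac{\theta\,e^{\theta\Lambda(v)}}{2(1+v)} .
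$$
It suffices to show that $\Psi$ has a negative Taylor coefficient.

By \eqref{eqn:alpha} and induction, $|\alpha_r|\leq2/r$. So $\Lambda$ is
holomorphic and bounded on the unit disc. Hence $\Psi$ is holomorphic on the
disc and unbounded near $v=-1$, and its radius of convergence is $1$. Again
by \eqref{eqn:alpha},
$$
4v(1+v)\,\alpha'(v)-(1+3v)\,\alpha(v)=6v .
$$
This linear equation is nonsingular at $v=1$, so $\alpha$, $\Lambda$ and
$\Psi$ extend holomorphically to a neighborhood of $1$. By Pringsheim's
theorem, a power series with nonnegative coefficients and radius of
convergence $1$ is singular at $1$. Therefore $\Psi$ has a negative
coefficient.
\end{proof}

\appendix

\section{Results from Gromov-Witten Theory}\label{sec:facts}

Let $\Mbar_{g,m}(\bP^1,d)$ be the moduli space of stable maps with connected
domain. Let $\pi:\Mbar_{g,m+1}(\bP^1,d)\to\Mbar_{g,m}(\bP^1,d)$ be the
universal curve and $f=\ev_{m+1}$ the universal map. Let $\iota$ denote the
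sum of the gluing maps, nonseparating and separating, with the two branches
at the node ordered. We write $\ev$ for the evaluation at the node and
$\psi_\pm$ for the cotangent classes of the branches. The source of $\iota$
carries the virtual class obtained by pulling back along the diagonal of
$\bP^1\times\bP^1$.

\subsection{Grothendieck-Riemann-Roch}
The following is the case $\ch(E)=\omega$ of formulas in
\cite[Appendix 1]{CG}, which extend those of Mumford \cite{Mu} and
Faber-Pandharipande \cite{FP}.

\begin{fact}\label{fact:CG}
Let $E=\cO-\cO(-1)$ and $\cV=R\pi_*f^*E$.
\begin{enumerate}
\item We have $\pi^*\cV=\cV$. The pullback of $\cV$ by the nonseparating
gluing map is $\cV-\ev^*E$. Its pullback by a separating gluing map is
$\cV_++\cV_--\ev^*E$, where $\cV_\pm$ are the classes on the two factors.
\item For $k\geq1$, each term being capped with the virtual class of the
space on which it lives,
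\begin{eqnarray*}
\frac{(2k)!}{B_{2k}}\,\ch_{2k}(\cV)&=&
\pi_*\bigl(\psi_{m+1}^{2k}\,\ev_{m+1}^*\omega\bigr)
-\sum_{i=1}^m\psi_i^{2k-1}\ev_i^*\omega\\
&&+\frac12\,\iota_*\Bigl(\ev^*\omega\sum_{a+b=2k-2}(-1)^a\psi_+^a\psi_-^b\Bigr).
\end{eqnarray*}
\end{enumerate}
\end{fact}

\subsection{Stationary invariants}
For a Young diagram $\lambda$, the series
$\mathbf{e}_\lambda(z)=\sum_{i\geq1}e^{z(\lambda_i-i+1/2)}$ converges for
$\mathrm{Re}\,z>0$ and extends meromorphically. Define $P_a(\lambda)$ by its
Laurent expansion
\begin{equation}\label{eqn:P}
\mathbf{e}_\lambda(z)=\frac1z+\sum_{a\geq0}P_a(\lambda)\,z^{a+1}.
\end{equation}
In the notation of Okounkov-Pandharipande \cite{OP},
$P_a=\mathbf{p}_{a+1}/(a+1)!$. For the target $\bP^1$, their
Gromov-Witten/Hurwitz correspondence reads as follows.

\begin{fact}\label{fact:OP}
The untwisted stationary potential $\cW|_{s=0}$, summed over all genera and
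all degrees $d\geq0$, satisfies
$$
e^{\cW}\big|_{s=0}=\sum_\lambda\frac{q^{|\lambda|}}{\prod_{\square\in\lambda}h(\square)^2}
\exp\Bigl(\sum_{a\geq0}t_aP_a(\lambda)\Bigr).
$$
\end{fact}

\subsection{Getzler's equation}
Getzler \cite{Ge} found a linear relation among the codimension two boundary
strata of $\Mbar_{1,4}$. By the gluing axioms, it yields a differential
equation for the potentials of any cohomological field theory. We state it in
the form given in \cite{DZ}, with the four insertions equal.

\begin{fact}\label{fact:Getzler}
Let $\Gamma_0,\Gamma_1$ be the genus zero and genus one potentials of a
cohomological field theory on a purely even vector space with pairing
$g_{\mu\nu}$. In linear coordinates, put
$c^\mu_{\nu_1\cdots\nu_j}=g^{\mu\rho}\pa_\rho\pa_{\nu_1}\cdots\pa_{\nu_j}\Gamma_0$,
where repeated Greek indices are summed. Then for each coordinate $y$,
\begin{equation}\label{eqn:Getzler}
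\begin{aligned}
&3c^\mu_{yy}c^\nu_{yy}\,\pa_\mu\pa_\nu\Gamma_1
-4c^\mu_{yy}c^\nu_{y\mu}\,\pa_y\pa_\nu\Gamma_1
-c^\mu_{yy}c^\nu_{yy\mu}\,\pa_\nu\Gamma_1
+2c^\mu_{yyy}c^\nu_{y\mu}\,\pa_\nu\Gamma_1\\
&\qquad+\frac16c^\mu_{yyy}c^\nu_{y\mu\nu}
+\frac1{24}c^\mu_{yyyy}c^\nu_{\mu\nu}
-\frac14c^\mu_{yy\nu}c^\nu_{yy\mu}=0 .
\end{aligned}
\end{equation}
\end{fact}

\end{document}
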